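# The Sum Capacity of Interference Channels with Analog Channel State Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose channel state reaches the transmitters by analog feedback of power $P_f$. Interference alignment is known to lose only a constant rate when $P_f$ is proportional to the transmit power $P$, and to keep a fraction $\beta$ of its multiplexing gain when $P_f=P^\beta$. These are guarantees for one scheme. In this paper we determine what the best scheme achieves. For the $K$-user fast fading channel with $M$ transmit and $N$ receive antennas per user, we show that the sum capacity is
$$N\log\frac{P}{P_f}+\frac{KMN}{M+N}\log P_f$$
up to an error of order $\log\log(P/P_f)$. This holds for every $K\ge2$ when $M=N$, and for all $M$ and $N$ once $K$ is large. We also show that the formula is not universal, and we find the answer for every $K$ when $N$ divides $M$. The main tool is a new converse for partial channel knowledge. It implies that the proportional feedback power known to be sufficient for a constant loss is also necessary.

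## I. Introduction

Interference alignment (IA) lets the sum rate of a wireless network grow linearly with the number of users. With perfect channel state information (CSI), the $K$-user single-antenna channel has $K/2$ degrees of freedom [2]. With $M$ transmit and $N$ receive antennas it has $KMN/(M+N)$ once $K$ is large enough [3], [4]. Transmitters, however, know only what is fed back to them over a noisy link.

El Ayach and Heath [1] analyzed IA with the analog feedback of [5], in which the receivers send their channel matrices uncoded at power $P_f$. They proved that zero-forcing IA loses at most a constant rate when $P_f\propto P$ [1, Thm. 2], and keeps at least a fraction $\beta$ of its multiplexing gain when $P_f\propto P^\beta$ [1, Thm. 4]. Related guarantees cover quantized feedback [6], overhead [7], and three transmitters with separate estimates [8]. Rate splitting [9], [10] improves on the fraction $\beta$. It aligns at power $P^\beta$ and uses the remaining power for a message that everyone decodes.

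Much less is known about converses. The aligned image sets argument of Davoodi and Jafar [11] gives the bound $1+(K-1)\beta$ for single-antenna receivers, which is tight when every transmitter can zero-force all other receivers [12]. The argument has been extended to two-user MIMO channels [13] and to $K$-user MIMO channels at $\beta=0$ [14]. To our knowledge, the best bounds on the multiplexing gain $D(\beta)$ of $K\ge3$ single-antenna users were
$$1-\beta+\tfrac K2\beta\ \le\ D(\beta)\ \le\ \min\{\tfrac K2,\ 1+(K-1)\beta\}, \tag{1}$$
from [10] and from [2], [11]. They differ for every $0<\beta<1$.

In this paper we close this gap. We show that rate splitting is optimal when $M=N$, when $M=pN$ and $K\ge p+2$, and for all $M,N$ when $K$ is large (Theorem 8). One might expect it to be optimal always, but this is false. For $M=pN$ with $p\ge2$ and $K=p+1$, a space-time scheme does strictly better, and we prove that this scheme is optimal (Theorem 9). Our bounds on capacity differ by a constant when $P/P_f$ is bounded, and by $O(\log\log(P/P_f))$ in general.

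The achievable schemes combine known ideas: rate splitting [9], [10], grouping of channel states [15], alignment over equal cross channels [16], monomial precoders [2], [3], and the repetition of a common symbol used with alternating CSI [17], [18]. The converse is the main contribution. Its first step estimates the probability that two codewords collide, as in [11] and in Kaufman's proof of the projection theorem [19]. We use this estimate to show that each receiver must be able to decode the coarse part of *every* transmitted signal. A chain rule over a suitably ordered set of signal levels then gives the bound. As in [11] and [20], the converse needs the channel to change with every symbol.

Throughout, $\mathcal H$ denotes entropy, $\mathbf A^*$ the conjugate transpose, $\mathbf A^\dagger$ the pseudo-inverse, $[K]=\{1,\dots,K\}$, and $z^+=\max(z,0)$. Constants in $O(\cdot)$ depend only on $K,M,N$ and the training and feedback lengths.

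## II. System Model and Background

### A. Interference Channel Model

There are $K\ge2$ source-sink pairs. Each source has $M$ antennas and each sink has $N$. We assume $KM\ge N$, since otherwise every sink can separate all transmit antennas. We write $M/N=p/q$ in lowest terms. In slot $t$, sink $k$ receives
$$\mathbf y_k(t)=\sum_{j=1}^K\mathbf H_{k,j}(t)\mathbf x_j(t)+\mathbf z_k(t).$$
All channel and noise entries are $\mathcal{CN}(0,1)$, independent of each other and over time. Let $\mathbf H_k=[\mathbf H_{k,1}\cdots\mathbf H_{k,K}]$, and let $\mathbf H$ denote all channels in all slots. Source $j$ encodes an independent uniform message $W_j$ into $n$ slots, subject to $\frac1n\sum_t\mathbb E\|\mathbf x_j(t)\|^2\le P$.

### B. Analog Feedback

We use the protocol of [1] once for each channel realization, with fixed training and feedback lengths $\tau_p$ and $\tau_c$. As in the theorems of [1], its duration is not charged. After despreading, the sources jointly observe
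$$\widehat{\mathbf G}_k=\mathbf G_k+(g_pP_f)^{-1/2}\mathbf V'_k,\qquad \mathbf R_k=\mathbf G_k\mathbf H_k+(g_cP_f)^{-1/2}\mathbf V_k \tag{2}$$
for each $k$ and $t$. Here $g_p=\tau_p/N$ and $g_c=\tau_c/(KMN)$. The $KM\times N$ reverse channel $\mathbf G_k$ and the noise matrices have independent $\mathcal{CN}(0,1)$ entries. Each source receives $M$ of the rows in (2). Unless stated otherwise, the sources share their rows, as in [1]. The sinks know $\mathbf H$ and (2).

Let $C(P,P_f)$ be the sum capacity for $1\le P_f\le P$, and let $C_\infty(P)$ be the sum capacity when the sources know $\mathbf H$. Define
$$\Lambda=N\log\frac P{P_f}+\frac{KMN}{M+N}\log P_f,\qquad \rho=\min\Big(P_f,\frac P{P_f}\Big).$$

### C. Quantization and Entropy

Call a random quantity $\xi$ *tame* if $\mathbb E\log(2+\|\xi\|)=O(1)$. For a sequence we require this on average over $t$. Sums and products of tame quantities are tame, whatever their dependence. A fixed nonzero polynomial $f$ in standard Gaussian variables has $\mathbb E|\log|f||<\infty$. By Cramer's rule, the inverses and pseudo-inverses of Gaussian matrices used below are therefore tame.

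The estimate $\widehat{\mathbf H}_k=\widehat{\mathbf G}_k^\dagger\mathbf R_k$ satisfies
$$\sqrt{P_f}\,(\widehat{\mathbf H}_k-\mathbf H_k)=\widehat{\mathbf G}_k^\dagger\big(g_c^{-1/2}\mathbf V_k-g_p^{-1/2}\mathbf V_k'\mathbf H_k\big), \tag{3}$$
which is tame. The block $\widehat{\mathbf H}_{k,j}$ involves no forward link other than $\mathbf H_{k,j}$. If $M\ge N$, both facts also hold for the estimate that a single source forms from its own rows.

Let $[\mathbf v]_u$ be $\mathbf v$ with its real and imaginary parts rounded down to multiples of $2^{-u}$.

**Lemma 1.** *Let $u(t)$ and $\mathbf v'(t)$ be functions of a random variable $V$. If $2^{u(t)}(\mathbf v(t)-\mathbf v'(t))$ is tame, then $\mathcal H\big(([\mathbf v(t)]_{u(t)})_{t\le n}\mid V\big)=O(n)$.*

*Proof.* The vector $Z(t)=2^{u(t)}([\mathbf v(t)]_{u(t)}-[\mathbf v'(t)]_{u(t)})$ is tame and lies in an integer lattice of fixed dimension $d$. Comparison with the law proportional to $(2+\|z\|)^{-d-1}$ gives $\mathcal H(Z(t))=O(\mathbb E\log(2+\|Z(t)\|))$. Sum over $t$. ∎

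## III. Interference Alignment with Analog Feedback

In this section we give the achievable schemes. They use independent symbols, uniform on grids. Let $\mathcal G(a,b)$ consist of the points of the square lattice of spacing $\sqrt a$ that lie within $\epsilon_0\sqrt b$ of the origin. For $a\le b$ it has $\Theta(b/a)$ points. The small constant $\epsilon_0$ enforces the power constraint.

A sink *recovers* a symbol from $\mathcal G(a,b)$ if it can compute it with error $\sqrt a$ times a tame quantity, given the exact values of the symbols recovered earlier. By Lemma 1 and the chain rule, recovered symbols have equivocation $O(1)$. Suppose every sink recovers its own source's symbols within a block of boundedly many slots. Then random coding across blocks, with single-user decoding, achieves the total symbol entropy per slot minus $O(1)$.

Every scheme has a *common layer*. If all other signals have power at most $a$, then $N$ fixed transmit antennas each add a fresh symbol from $\mathcal G(a,P)$ in each slot. Every sink recovers these symbols by inverting an $N\times N$ Gaussian matrix. This layer carries $N\log(P/a)-O(1)$.

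### A. Achievable Sum Rates

**Lemma 2.** *Let $\mathcal V,\mathcal V^+\subset\mathbb C^{n_0}$ be subspaces of dimensions $d,d^+$, with $Md\le N(n_0-d^+)$. Suppose no nonzero vector of $\mathcal V$ (respectively $\mathcal V^+$) vanishes on $d$ (respectively $d^+$) cyclically consecutive coordinates. For almost every choice of $n_0$ channel matrices of size $N\times M$, the induced map $\mathcal V^M\to(\mathbb C^{n_0}/\mathcal V^+)^N$ is injective.*

*Proof.* The minors of the map are polynomials in the channel entries, so one example suffices. Index from zero. For $0\le i<Md$, connect transmit antenna $\lfloor i/d\rfloor$ to receive antenna $\lfloor i/(n_0-d^+)\rfloor$ with gain one in slot $i\bmod n_0$. Set all other gains to zero.

Each receive antenna is silent on $d^+$ consecutive slots, so an output in $\mathcal V^+$ must be zero. It hears at most one transmit antenna per slot. Every input then vanishes on $d$ consecutive slots, and is zero. ∎

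**Proposition 3.**

1. *For all $K,M,N$, we have $C(P,P_f)\ge\Lambda-O(1)$.*
2. *If $M=pN$ and $K\le p$, then $C(P,P_f)\ge N\log\frac P{P_f}+KN\log P_f-O(1)$.*
3. *If $M=pN$, $p\ge2$ and $K=p+1$, then $C(P,P_f)\ge\Lambda+\frac NK\log\rho-O(1)$.*

*Proof.* 1) Label each slot by its estimated cross channels, rounded to a grid of mesh $P_f^{-1/2}$. Collect slots with the same label into blocks of $n_0=M+N$, in order of arrival. The direct channels are independent of the labels.

Let $\mathcal V=\mathcal V^+$ be spanned by the first $N$ columns of the $n_0$-point Fourier matrix. Lemma 2 applies, by the Vandermonde determinant. In each block, every antenna sends a combination of these columns with coefficients from $\mathcal G(1,P_f)$, below a common layer with $a=P_f$.

If the cross channels equaled the label, the interference at each receive antenna would lie in $\mathcal V$. By (3), the deviation from this is tame. After removing the common layer and projecting out $\mathcal V$, a sink sees its own $MN$ symbols through a square matrix. The determinant is a fixed nonzero polynomial in the direct channels, so the symbols are recovered.

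Each label defines a memoryless channel on blocks. Coding separately for finitely many labels, of total probability close to one, achieves the average rate $\Lambda-O(1)$.

2) Below a common layer with $a=P_f$, source $k$ sends $N$ symbols from $\mathcal G(1,P_f)$. It uses orthonormal directions in the estimated null space of all other sinks. The leakage is tame by (3). The precoder is independent of $\mathbf H_{k,k}$, so the effective direct channel is Gaussian.

3) Use blocks of $K$ slots and a common layer with $a=\rho P_f$. In slot $i$, also send the following.

- Source 1 sends $\mathbf d_0\in\mathcal G(P_f,\rho P_f)^N$ from $N$ of its antennas. This vector is the same in all $K$ slots.
- One source other than $i$ sends a fresh $\mathbf d_i\in\mathcal G(P_f,\rho P_f)^N$ in the estimated null space of sink $i$.
- Each source $k\ne i$ sends a private vector from $\mathcal G(1,P_f)^N$ in the estimated null space of the $p-1$ sinks other than $i$ and $k$.

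Consider sink $k$. In slot $k$, the vector $\mathbf d_k$ leaks with power $\rho\le P_f$ times a tame factor, so the sink recovers $\mathbf d_0$. In each slot $i\neq k$, it subtracts $\mathbf d_0$, recovers $\mathbf d_i$, and then recovers its private vector. All effective channels are Gaussian, as in part 2. Up to $O(1)$, the rate per slot is
$$N\log\frac P{\rho P_f}+\Big(1+\frac1K\Big)N\log\rho+pN\log P_f=\Lambda+\frac NK\log\rho.\qquad∎$$

### B. Sources That Do Not Cooperate

**Proposition 4.** *Let $M\ge N$ and $P_f=P^\beta$. The multiplexing gains of Proposition 3 are achievable when each source uses only its own rows of (2).*

*Proof.* Parts 2 and 3 need no common estimate. For part 1, the common layer alone handles $\beta=0$, so fix $0<\beta'<\beta$ and a small $\epsilon>0$.

Let $\xi(t)\in\mathbb C^\kappa$ list the cross-channel entries. Let $\mathcal V$ be spanned by the monomials in $\xi(t)$ with all exponents below an integer $e$, and $\mathcal V^+$ by those with all exponents at most $e$. Thus $d=e^\kappa$ and $d^+=(e+1)^\kappa$. Use $n_0=d^++\lceil Md/N\rceil$ slots. Distinct monomials are linearly independent, so the hypotheses of Lemma 2 hold almost surely. Multiplication by any cross-channel entry maps $\mathcal V$ into $\mathcal V^+$.

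Each antenna sends a combination of the $d$ monomials, evaluated at its own source's estimate, with coefficients from $\mathcal G(P^\epsilon,P^{\beta'})$. The common symbols come from $\mathcal G(P^{\beta'+\epsilon},P)$. A source stays silent if it would exceed power $P$, which has vanishing probability.

By (3), replacing the estimates with the true $\xi(t)$ changes the signals by an amount that tends to zero in probability. The matrices that the sinks invert have laws that do not depend on $P$. Hence all symbols are detected with vanishing error probability, and their equivocation is $o(\log P)$ by Fano's inequality. Let $\epsilon\to0$, $\beta'\to\beta$ and $e\to\infty$. Then $KMd/n_0\to KMN/(M+N)$. ∎

## IV. Sum Capacity with Analog Feedback

In this section we prove the matching upper bounds. Logarithms are to base 4, so that one more binary digit in both parts of a complex number costs one unit of entropy.

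### A. What a Sink Must Decode

Fix a sequence of codes with vanishing error probability, and take $n$ large. Give all nodes, in advance, the collection $S$ of all observations (2) and all reverse channels. *Every entropy in this section and in Appendix A is conditioned on $S$.* Put
$$w=\lfloor\log P_f\rfloor+1,\qquad L=\lfloor\log P\rfloor+1,\qquad \ell=L-w.$$
Let $X_j(t)=2^{-L}\mathbf x_j(t)$, let $X(t)$ stack these vectors, and let $Y_k(t)=\mathbf H_k(t)X(t)$. Write $W$ for the tuple of messages.

A *profile* is a possibly random $u\in\{0,\dots,L\}^n$. We write $X^u=([X(t)]_{u(t)})_{t\le n}$, and similarly $X_j^u$ and $Y_k^u$. The notation $x\lesssim y$ means $x\le y+O(n\log(\ell+2))$. We say $V$ *nearly determines* $U$ if $\mathcal H(U|V)\lesssim0$. Four facts will be used.

- **(F1)** $\mathcal H(X^0)\lesssim0$, by Lemma 1 and the power constraint.
- **(F2)** Given $\mathbf H$ and $u$, $X^u$ nearly determines $Y_k^u$, by Lemma 1.
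- **(F3)** $\mathcal H(Y_k^{u'}|Y_k^u,u,u')\le N\,\mathbb E\sum_t(u'(t)-u(t))^+$, by counting.
- **(F4)** $\mathcal H(W_k|Y_k^L,\mathbf H)\lesssim0$. This follows from Fano's inequality. Indeed $\mathbf y_k-2^LY_k^L$ is a bounded vector plus noise, so $I(W;\mathbf y_k|Y_k^L,\mathbf H)=O(n)$.

**Lemma 5.** *For each $k$ there is a random profile $s_k\in\{0,\dots,\ell\}^n$, on an extended probability space, such that*
$$\mathcal H\big(W_k,X^{s_k}\,\big|\,Y_k^{s_k+w},s_k,\mathbf H\big)\lesssim0.$$

*Proof.* See Appendix A. ∎

In each slot, then, sink $k$ has a window of $w$ levels. It needs nothing finer than this window, and it can decode all users' signals at every level coarser than it. The window may move from slot to slot and from sink to sink.

### B. From Windows to Sum Rate

Take $s_1,\dots,s_K$ conditionally independent given $(W,\mathbf H,S)$. A *cell* is a pair $(t,r)$ with $1\le r\le L$. Its *type* is the pair of sets
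$$\mathcal C=\{k:r\le s_k(t)\},\qquad \mathcal B=\{k:s_k(t)<r\le s_k(t)+w\}.$$
We write $c=|\mathcal C|$ and $b=|\mathcal B|$.

Fix an integer $a\in[K]$. Define
$$\pi_c=1-\binom{K-c}{a}\Big/\binom Ka,\qquad \sigma_b=\binom bp\Big/\binom Kp,\qquad \nu(c,b)=\pi_c+\frac{b}{c+1}\,\pi_{c+1},$$
where the last term is zero if $b=0$. Thus $\pi_c$ is the probability that a random $a$-set meets a given $c$-set. Let $\alpha_0(c,b)$ be the largest of the following numbers that apply.

- **(A1)** $\pi_{\max(c,1)}$, always.
- **(A2)** $\min(\pi_{c+1},\ \pi_c+\sigma_b/c)$, if $q=1$, $a=p$ and $c,b\ge1$.
- **(A3)** $(p+\sigma_b)/K$, if $q=1$, $a=p$, $c=0$ and $b>p$.
- **(A4)** $\big(\max(c,1)+\frac{qb}{pK}\big)/K$, if $a=1$, $b>p$ and $K\ge q(p+1)$.

Finally, put
$$\alpha(c,b)=\max\{\alpha_0(c',b'):c'\le c,\ c'+b'\le c+b\},\qquad v(c,b)=\frac{\nu(c,b)}{\alpha(c,b)}.$$

**Lemma 6.** *For every $a\in[K]$, the rates satisfy* $n\sum_kR_k\lesssim N\,\mathbb E\sum_{\text{cells}}v(c,b)$.

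*Proof.* Condition all entropies on $\mathbf H$ and on $s=(s_1,\dots,s_K)$ as well. Since $\mathcal H(s)\lesssim0$, after this conditioning we still have
$$n\textstyle\sum_kR_k\lesssim\mathcal H(W),\qquad I\big(W_j;(W_{j'})_{j'\ne j}\big)\lesssim0. \tag{4}$$

*Step 1: ordering the cells.* Number the $3^K$ types by decreasing $\alpha$, breaking ties by decreasing $2c+b$. Write $\alpha_i$ and $\nu_i$ for the values of type $i$, and $\gamma_i$ for the expected number of cells of that type.

As $r$ increases within a slot, both $\mathcal C$ and $\mathcal C\cup\mathcal B$ shrink, so the type number cannot decrease. The cells of types $1,\dots,i$ are therefore those with $r\le u_i(t)$, for profiles $0=u_0\le u_1\le\dots\le u_{3^K}=L$. For $Z\subset[K]$, let
$$h_i(Z)=\sum_{j\in Z}\mathcal H\big(X_j^{u_i}\,|\,X_j^{u_{i-1}}\big),\qquad h_i=h_i([K]).$$
By (F2) and (F4), $X^L$ nearly determines $W$. With (4) and (F1), this gives
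$$n\textstyle\sum_kR_k\lesssim\sum_ih_i. \tag{5}$$

*Step 2: an inequality for each tail of the order.* Define
$$U_k=(W_k,X^{s_k},Y_k^{s_k+w}),\qquad Q_{k,i}=\big(X_k^{u_i},\,X^{\min(s_k,u_i)},\,Y_k^{\min(s_k+w,u_i)}\big).$$
For a set $A$ of sinks, let $U_A$ and $Q_{A,i}$ be the corresponding tuples, and put $J_i(A)=\mathcal H(Q_{A,i}|X^{u_{i-1}})$.

The variable $Q_{A,i}$ is a function of $U_A$. It determines $Q_{A,i-1}$, and by (F2) it is nearly determined by $X^{u_i}$. So for every $i_0\ge0$,
$$\mathcal H(U_A|X^{u_{i_0}})\ge\sum_{i>i_0}\mathcal H(Q_{A,i}|Q_{A,i-1},X^{u_{i-1}})\gtrsim\sum_{i>i_0}J_i(A).$$

For an upper bound, order $A$ as $k_1,\dots,k_a$. The variables $X^{u_{i_0}},U_{k_1},\dots,U_{k_{m-1}}$ determine $X^{u}$ for $u=\max(u_{i_0},s_{k_1},\dots,s_{k_{m-1}})$. By Lemma 5, (F2) and (F3), the conditional entropy of $U_{k_m}$ given these variables is
$$\lesssim N\,\mathbb E\textstyle\sum_t(s_{k_m}(t)+w-u(t))^+.$$
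The sum counts the cells of type $i>i_0$ in which $k_m\in\mathcal C\cup\mathcal B$ and no earlier member of $A$ is in $\mathcal C$.

Now average over a uniformly random ordered $a$-tuple $A$. In a given cell, some member of $\mathcal C$ is counted with probability $\pi_c$, and at most one is. A member $k$ of $\mathcal B$ is counted when it is the first element of $\mathcal C\cup\{k\}$ to appear in $A$, which has probability $\pi_{c+1}/(c+1)$. Hence
$$\sum_{i>i_0}\mathbb E_AJ_i(A)\lesssim N\sum_{i>i_0}\gamma_i\nu_i. \tag{6}$$

*Step 3: recovering inputs.* Let type $i$ be $(\mathcal C,\mathcal B)$. We claim that $J_i(A)\gtrsim h_i(Z)$ in each of the following cases.

- **(R1)** $Z=A$.
- **(R2)** $Z=[K]$, if $A$ meets $\mathcal C$.
- **(R3)** $Z=A\cup T$, if $A\subset\mathcal C\cup\mathcal B$, $|A|=p$, $|T|=q$ and $T\cap A=\emptyset$.

In each case, $(Q_{A,i},X^{u_{i-1}},W_{Z^c})$ nearly determines $X_Z^{u_i}$. To see this, we need only consider slots with $u_i(t)>u_{i-1}(t)$, and in these the cell $(t,u_i(t))$ has type $i$. For (R1) and (R2), $Q_{A,i}$ contains the required inputs.

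For (R3), $Q_{A,i}$ contains $[Y_k(t)]_{u_i(t)}$ for all $k\in A$. Subtract the inputs of all sources outside $T$, which are known to this precision. The remaining channel from $T$ to $A$ is a square Gaussian matrix, because $pN=qM$. Invert it and apply Lemma 1.

It follows that
$$J_i(A)\ge\mathcal H(Q_{A,i}|X^{u_{i-1}},W_{Z^c})\gtrsim\mathcal H(X_Z^{u_i}|X^{u_{i-1}},W_{Z^c})\gtrsim h_i(Z).$$
The last step uses the chain rule over $j\in Z$ and the near independence in (4).

*Step 4: averaging.* We show that
$$\mathbb E_AJ_i(A)\gtrsim\alpha_ih_i. \tag{7}$$
The claims of Step 3 remain true if $\mathcal C$ is replaced by a subset $\mathcal C'$, and $\mathcal B$ by any subset of $(\mathcal C\cup\mathcal B)\setminus\mathcal C'$. So it suffices to prove (7) with each of (A1)–(A4) in place of $\alpha_i$.

For (A1), note that by (R1) and (R2) we may take $j\in Z$ whenever $A$ meets $\mathcal C\cup\{j\}$.

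For (A2), also use (R3) when $A\subset\mathcal B$, with $T$ a random element of $\mathcal C$. A user in $\mathcal C$ then lies in $Z$ with probability $\pi_c+\sigma_b/c$. Any other user does so with probability $\pi_{c+1}$.

In (A3) and (A4) we have $b>p$ and $K\ge q(p+1)$, so $qb/K\le b-p$. Choose $|T\cap\mathcal B|$ from $\{\lfloor qb/K\rfloor,\lceil qb/K\rceil\}$ with mean $qb/K$. Choose the $q$-set $T$ uniformly subject to this. Then every user lies in $T$ with probability $q/K$, and $|\mathcal B\setminus T|\ge p$. Let $A'$ be a uniform $p$-subset of $\mathcal B\setminus T$. By symmetry, $A'$ is a uniform $p$-subset of $\mathcal B$.

For (A3), use this coupling on the event $A\subset\mathcal B$, which has probability $\sigma_b$. Each user then lies in $Z$ with probability $(p+\sigma_b)/K$.

For (A4), subadditivity of entropy and (R3) give
$$\sum_{k\in\mathcal B}J_i(\{k\})\ge\frac bp\,\mathbb E J_i(A')\gtrsim h_i(\mathcal B)+\frac{qb}{pK}h_i.$$
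Add (R2) for each $k\in\mathcal C$ and (R1) for each remaining $k$, and divide by $K$. This proves (7).

*Step 5: summation by parts.* By (6) and (7), $\sum_{i>i_0}\alpha_ih_i\lesssim N\sum_{i>i_0}\gamma_i\nu_i$ for every $i_0$. The sequence $1/\alpha_i$ is nondecreasing. Multiply the inequality for $i_0=0$ by $1/\alpha_1$, and the one for $i_0\ge1$ by $1/\alpha_{i_0+1}-1/\alpha_{i_0}$. Adding them gives $\sum_ih_i\lesssim N\sum_i\gamma_i\nu_i/\alpha_i$. Now apply (5). ∎

To evaluate this bound, define a *ladder* to be a sequence of integers $m\ge1$ and $b_1,\dots,b_I\ge0$ with total $K$, where $I=0$ is allowed. Its *value* is
$$v(0,m)+\sum_{i=1}^I\big(v(c_i,b_i)-1\big),\qquad c_i=m+b_1+\dots+b_{i-1}.$$

**Lemma 7.** *Every ladder has value at most $Kp/(p+q)$ in each of these cases:*

- *(a) $p=q=1$, with $a=1$;*
- *(b) $q=1$, $p\ge2$ and $K\ge p+2$, with $a=p$;*
- *(c) $K\ge6(p+q)^2$, with $a=1$.*

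*If $q=1$, $p\ge2$, $K=p+1$ and $a=p$, the value is at most $p+1/K$, and at most $p$ when $I=0$. If $a=K$, the value is at most $K$.*

*Proof.* See Appendix B. ∎

### C. Capacity and Multiplexing Gain

**Theorem 8.** *Suppose one of the following holds:*

- *(a) $M=N$;*
- *(b) $M=pN$, $p\ge2$ and $K\ge p+2$;*
- *(c) $K\ge6(p+q)^2$.*

*Then for all $1\le P_f\le P$,*
$$\Lambda-O(1)\ \le\ C(P,P_f)\ \le\ \Lambda+O\Big(\log\big(2+\log\tfrac P{P_f}\big)\Big).$$

*Proof.* The lower bound is Proposition 3. For the upper bound, fix a slot and split its $L$ levels into the $w$ residue classes modulo $w$.

The window of each sink contains exactly one level of each class. The sink belongs to $\mathcal C$ at all coarser levels of the class, and to neither set at all finer ones. Read a class from its finest level to its coarsest. We first meet cells with $c=b=0$, for which $v=0$. The remaining cells have counts $(0,m),(c_1,b_1),\dots,(c_I,b_I)$ and form a ladder.

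Suppose all ladders have value at most $\delta$. Then a class with $r$ cells contributes at most $r-1+\delta$ to the sum in Lemma 6, and the slot contributes at most $\ell+\delta w$. Therefore
$$\textstyle\sum_kR_k\le N(\ell+\delta w)+O(\log(\ell+2)). \tag{8}$$
Take $\delta=Kp/(p+q)$ from Lemma 7, and note that $N\delta=KMN/(M+N)$. ∎

The next theorem covers the remaining values of $K$ when $N$ divides $M$. For $N=1$, the multiplexing gain in its first case is known [11], [12].

**Theorem 9.** *Let $M=pN$ with $p\ge2$. The bounds of Theorem 8 hold with $\Lambda$ replaced by*
$$N\log\frac P{P_f}+KN\log P_f\quad\text{if }K\le p,\qquad\qquad \Lambda+\frac NK\log\min\Big(P_f,\frac P{P_f}\Big)\quad\text{if }K=p+1.$$

*Proof.* The lower bounds are in Proposition 3. For $K\le p$, use (8) with $a=\delta=K$. For $K=p+1$, a ladder with $I\ge1$ needs a class with at least two cells, and each slot has $\min(w,\ell)$ such classes. By Lemma 7, a slot contributes at most $\ell+pw+\min(w,\ell)/K$. ∎

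**Corollary 10.** *Let $P_f=P^\beta$ with $0\le\beta\le1$. The optimal multiplexing gain is*
$$D(\beta)=\begin{cases}(1-\beta)N+\beta\dfrac{KMN}{M+N}&\text{in cases (a), (b), (c)},\\[2mm](1-\beta)N+\beta KN&\text{if }M=pN,\ K\le p,\\[1mm](1-\beta)N+\beta M+\dfrac NK\min(\beta,1-\beta)&\text{if }M=pN,\ p\ge2,\ K=p+1.\end{cases}$$
*If $M\ge N$, it is the same whether or not the sources share their feedback.*

*Proof.* Combine Theorems 8 and 9 with Proposition 4. ∎

**Corollary 11.** *Consider any case of Theorem 8 or 9 other than $K=2$, $M=N$. Along any family of power pairs with $1\le P_f\le P$, the loss $C_\infty(P)-C(P,P_f)$ is bounded if and only if $P/P_f$ is bounded.*

*Proof.* When $P_f=P$ we have $\ell=0$. Lemma 5 then holds with $s_k=0$ by (F1) and (F4), even if $S$ contains $\mathbf H$. So our upper bounds at $P_f=P$ apply to $C_\infty$. The lower bounds apply as well, with $\widehat{\mathbf H}=\mathbf H$. Thus $C_\infty(P)=D(1)\log P+O(1)$.

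By Theorems 8 and 9, the loss is at most $O(1+\log(P/P_f))$. It is at least $\eta\log(P/P_f)-O(\log(2+\log(P/P_f)))$, where $\eta=D(1)-N$, or $\eta=M-N-N/K$ in the last case of Corollary 10. In every case considered, $\eta>0$. ∎

In these configurations, the feedback scaling of [1, Thm. 2] gives a constant loss in capacity itself, and no code can do so with a slower scaling.

## V. Numerical Examples

The table evaluates Corollary 10 at $\beta=1/2$ for single-antenna sinks. The earlier upper bound is the smaller of the perfect CSI value [3] and $1+(K-1)\beta$ [11].

| $K$ | $M$ | Rate splitting [10] | Earlier upper bound | $D(1/2)$ |
|---|---|---|---|---|
| 3 | 1 | 5/4 | 3/2 | 5/4 |
| 10 | 1 | 3 | 5 | 3 |
| 3 | 2 | 3/2 | 2 | 5/3 |
| 4 | 2 | 11/6 | 5/2 | 11/6 |

The third row is the smallest case of Theorem 9 in which rate splitting is suboptimal. Adding a fourth user makes it optimal again.

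## VI. Conclusions

We found the sum capacity under the analog feedback protocol of [1], up to $O(\log\log(P/P_f))$, for every number of users when $N$ divides $M$, and for every antenna configuration with enough users. In particular, the lower bound in (1) is exact. Rate splitting is not always optimal: when $M=pN$ with $p\ge2$, it fails exactly at $K=p+1$.

Three questions remain open here.

- We have not determined the answer when $N$ does not divide $M$ and $K<6(p+q)^2$.
- We do not know whether the $\log\log$ term is necessary.
- Our converse assumes a new channel in every slot. If the channel stays fixed for several symbols, our lower bounds still hold. Our upper bounds then cover separately decoded, interleaved codes that each use one symbol per block, which achieve the rates analyzed in [1]. They do not cover joint coding within a block.

## Appendix A: Proof of Lemma 5

Given $S$, the matrices $\mathbf H_k(t)$ are independent over $t$. Each has the form $\overline{\mathbf H}_k+\mathbf E_k$, where $\overline{\mathbf H}_k$ is a function of $S$ and the columns of $\mathbf E_k$ are independent $\mathcal{CN}(0,\Sigma)$ vectors with
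$$\Sigma=(\mathbf I+g_cP_f\mathbf G_k^*\mathbf G_k)^{-1}.$$
Since $\mathbf G_k^\dagger$ is tame, so is $2^w\mathbf E_k$. Also
$$\det\Sigma^{-1}\le4^{Nw}(1+g_c\|\mathbf G_k\|^2)^N. \tag{9}$$

Write $Y=Y_k^L$. Let $W'$ be a conditionally independent copy of $W$ given $(W_k,Y,\mathbf H,S)$. Let $X'$ be its codeword, and put $\Delta=X-X'$. The pair $(W,W')$ is exchangeable, $W'_k=W_k$, and both codewords produce the same $Y$. Therefore
$$\|\mathbf H_k(t)\Delta(t)\|\le\sqrt{2N}\,2^{-L}. \tag{10}$$

Let $s(t)$ be the largest $u\in\{0,\dots,\ell\}$ with $\|\Delta(t)\|\le2^{-u}$, or zero if there is none. We show that $s_k=s$ works. Note three properties:

- $\mathcal H(s)\le n\log(\ell+1)\lesssim0$.
- $2^{s(t)}\Delta(t)$ is tame, because its norm is at most $\max(1,\|\Delta(t)\|)$.
- $\|\Delta(t)\|>2^{-s(t)-1}$ whenever $s(t)<\ell$.

Put $\Gamma=N\,\mathbb E\sum_t(\ell-s(t))$.

*Step 1: the full output nearly determines $X^s$.* By Lemma 1, $\mathcal H(X^s|W',s)\lesssim0$. By conditional independence, $I(W;W'|W_k,Y,\mathbf H,s)\le\mathcal H(s)$. Hence $\mathcal H(X^s|W_k,Y,\mathbf H,s)\lesssim0$, and (F4) gives
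$$\mathcal H(W_k,X^s|Y,\mathbf H,s)\lesssim0. \tag{11}$$

*Step 2: a collision reveals information about the channel.* Fix $S$ and a value of $\Delta(t)$ with $s(t)<\ell$. Under the law of $\mathbf H_k(t)$ given $S$ alone, the vector $\mathbf H_k(t)\Delta(t)$ is Gaussian with covariance $\|\Delta(t)\|^2\Sigma$. By (9), the event (10) then has probability
$$O\big(4^{-N(\ell-s(t))}(1+g_c\|\mathbf G_k\|^2)^N\big).$$
The same bound is trivial when $s(t)=\ell$. Under the law given both $S$ and $\Delta(t)$, the event (10) has probability one. The divergence between these two laws is at least minus the logarithm of the first probability. Averaging, and using independence over $t$, we get
$$I(\mathbf H;W,W')\ge\sum_tI(\mathbf H_k(t);\Delta(t))\gtrsim\Gamma. \tag{12}$$

*Step 3: this information is limited by the fine part of the output.* Let
$$F=\Big(W_k,\ s,\ X^s,\ \big[\overline{\mathbf H}_k(X-X^s)\big]_{s+w}\Big).$$
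Given $S$, this is a function of $(W,s)$.

We first check that $W'$ nearly determines $F$. This is clear for the first three components. For the fourth, use the estimate $\overline{\mathbf H}_k(X'-X^s)$. Its scaled error is
$$2^{s+w}\,\overline{\mathbf H}_k\Delta=2^{s+w}\mathbf H_k\Delta-(2^w\mathbf E_k)(2^s\Delta),$$
which is tame by (10). So Lemma 1 applies.

Next, $W$ is independent of $\mathbf H$, so $I(W;\mathbf H|F)\le I(W,s;\mathbf H)\le\mathcal H(s)$. It follows that
$$\mathcal H(W|W')\lesssim\mathcal H(W|F)\lesssim\mathcal H(W|F,\mathbf H)\le\mathcal H(Y|F,\mathbf H)+\mathcal H(W|W_k,Y,\mathbf H).$$
On the other hand, exchangeability and the definition of $W'$ give
$$I(\mathbf H;W,W')=\mathcal H(W'|W)-\mathcal H(W'|W,\mathbf H)=\mathcal H(W|W')-\mathcal H(W|W_k,Y,\mathbf H).$$
Combining the last two displays with (12) yields $\mathcal H(Y|F,\mathbf H)\gtrsim\Gamma$.

*Step 4: the fine part can be discarded.* We have
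$$Y_k=\mathbf H_kX^s+\overline{\mathbf H}_k(X-X^s)+\mathbf E_k(X-X^s),$$
and $2^{s+w}\mathbf E_k(X-X^s)$ is tame. So $(F,\mathbf H)$ nearly determines $Y_k^{s+w}$. By Step 3,
$$\mathcal H(Y|W_k,X^s,Y_k^{s+w},s,\mathbf H)\gtrsim\Gamma.$$
By (F3), $\mathcal H(Y|Y_k^{s+w},s,\mathbf H)\le\Gamma$. Subtracting gives
$$I(W_k,X^s;Y\,|\,Y_k^{s+w},s,\mathbf H)\lesssim0.$$
Adding (11) proves the lemma. ∎

## Appendix B: Proof of Lemma 7

The increments of $\pi_c$ are nonincreasing, so $\pi_c/c$ is nonincreasing. By (A1),
$$v(0,m)\le m,\qquad v(c,b)-1\le b\,\eta_c,\qquad\text{where }\ \eta_c=\frac{\pi_{c+1}}{(c+1)\pi_c}\le\frac1c. \tag{13}$$
Also $v(c,0)\le1$, so steps with $b_i=0$ may be deleted.

We have $\nu(1,b)\le\nu(0,b+1)$ and $\alpha(1,b)\ge\alpha(0,b+1)$. Hence $v(0,1)+v(1,b)-1\le v(0,b+1)$. If $m=1$, we may therefore merge the first step into $m$ without lowering the value. So assume $m\ge2$, and note that $c_i\ge m$ and $\sum_ib_i=K-m$. Put $\lambda=p/(p+q)$.

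If $q=1$, $a=p$ and $m>p$, then (A3) and the union bound $\sigma_m\ge1-p(K-m)/K$ give
$$v(0,m)\le\frac{mpK}{K+pm}=\lambda K-(K-m)\,\mu,\qquad \mu=\frac{\lambda K}{K+pm}. \tag{14}$$
In that situation it suffices to show $v(c_i,b_i)-1\le\mu b_i$ for every $i$.

**Case (a).** Here $\mu=K/(2(K+m))\ge1/4$ and $\nu=(c+b)/K$. By (A2), $K\alpha\ge c+\min(1,b/c)$. If $b\le c$, then $v-1\le b(c-1)/c^2\le b/4$. If $b>c$, then $v-1\le b/(c+1)\le b/3$. In the latter case $K>2m$, so $\mu\ge1/3$.

**Case (b).** First suppose $m\le p$. By (13), the value is at most $m+(K-m)/m$. The function
$$f=\lambda K-m-\frac{K-m}m$$
is increasing in $K$ and concave in $m$. Let $p\ge3$ and $K=p+2$. Then $f=p/2-2+\lambda>0$ at $m=2$, and $f=\lambda-2/p>0$ at $m=p$. For $p=2$ we have $f=K/6-1$, which is nonnegative when $K\ge6$.

Next suppose $p<m<K$; the case $m=K$ is immediate from (14). The condition $1/m\le\mu$ is equivalent to $1/m+p/K\le\lambda$. It holds whenever $K\ge p+2+2/(p-1)$, that is, for $p\ge3$ with $K\ge p+3$, and for $p=2$ with $K\ge6$. If $K=p+2$, then $m=K-1$ and $\eta_m=1/K$. The condition $1/K\le\mu$ then reduces to $p^2\ge2$.

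Two small cases remain.

- *$p=2$, $K=5$.* Here $(\eta_2,\eta_3,\eta_4)=(3/7,\,5/18,\,1/5)$. For $m=2$ the value is at most $2+9/7<10/3$. For $m=3$ and $m=4$, we have $\mu=10/33$ and $\mu=10/39$. These exceed $\eta_3$ and $\eta_4$, respectively.
- *$p=2$, $K=4$, $m=2$.* Here $\eta_2=2/5$ and $\eta_3=1/4$. Two unit steps give at most $2+2/5+1/4<8/3$. For a single step, $\nu(2,2)=3/2$, and (A2) gives $\alpha(2,2)\ge11/12$. The value is at most $2+7/11<8/3$.

**Case (c).** Put $\theta=q/p$, $y=\theta/(K-p)$ and
$$\phi(z)=\frac{z}{1+y(z-p)^+}.$$
Here $\nu=(c+b)/K$. By (A1) and (A4), $K\alpha(c,b)\ge\max(c,1)+y(b-p)^+$. Hence
$$v(0,m)\le\phi(m),\qquad v(c,b)-1\le\frac b{c+yb-yp}\quad(c\ge2).$$
Since $\phi(K)=\lambda K$, it suffices to show $v(c,b)-1\le\phi(c+b)-\phi(c)$ for $c\ge2$.

We have $\phi'(z)\ge(1-yp)/(1+yz)^2$, so
$$\phi(c+b)-\phi(c)\ge\frac{b(1-yp)}{(1+yc)(1+yc+yb)}.$$
We therefore need $(1+yc)(1+yc+yb)\le(1-yp)(c+yb-yp)$. This follows from
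$$1+2yc+y^2c(c+b)+yp(1+c+yb)\le c.$$
Divide by $c\ge2$ and use $y(c+b)\le yK\le2\theta$. The inequality then holds provided $y(4+4\theta+3p+2q)\le1$. Since $\theta\le q$, this is true when $K-p\ge7q+6q^2$, and hence when $K\ge6(p+q)^2$.

**The case $K=p+1$.** If $m=K$, then (14) gives the value bound $p$. Otherwise $2\le m\le p$. Since $\pi_c=1$ for $c\ge2$, we have $\eta_c=1/(c+1)$, and the value is at most $m+(K-m)/(m+1)$. This equals $p+1/K$ for $m=p$. For $m<p$ it is at most $m+2(p-m)/3\le p$.

**The case $a=K$.** By (13), the value is at most $m+\sum_ib_i=K$. ∎
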